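\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\TE}{\mathbb T_E}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\pf}{\smallskip\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
\LARGE\bf Closed-form and infinite-genus integration of the Q1 and Q4 lattice equations via Riemann--Hilbert problems
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Xu, Cao and Nijhoff expressed the differences of the finite-genus solutions of the Q1 lattice equation by theta functions, and left their summation open. We carry out this summation, and then remove the restriction to finite genus, both for Q1 and for the top equation Q4 of the Adler--Bobenko--Suris list. The spectrum may be any homogeneous set, for instance a Cantor set, lying on the sphere for Q1 and on an elliptic curve for Q4. Each spectrum carries a torus of non-singular solutions, with one circle for each free gap phase, on which the lattice shifts act by translations. The Q4 solutions are unimodular and almost periodic, and the Q1 solutions are almost periodic up to a linear function. With infinitely many gaps, none of them is algebro-geometric.
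\end{abstract}

\section{Introduction}

This paper deals with two members of the ABS (Adler--Bobenko--Suris) list \cite{ABS}. Writing $u=u_{m,n}$, $\tilde u=u_{m+1,n}$, $\bar u=u_{m,n+1}$ for a function on $\mathbb Z^2$, they are the Q1 equation
\begin{equation}\label{Q1}
a_1(\bar{\tilde u}-\tilde u)(\bar u-u)-a_2(\bar{\tilde u}-\bar u)(\tilde u-u)+\delta^2a_1a_2(a_1-a_2)=0,\qquad \delta\ne0,
\end{equation}
and Adler's equation Q4 \cite{Adler}, which in the Jacobi form \cite{Hie} reads
\begin{equation}\label{Q4}
\begin{split}
\s(a_1)(u\tilde u+\bar u\bar{\tilde u})-\s(a_2)(u\bar u+\tilde u\bar{\tilde u})-\s(a_1-a_2)(u\bar{\tilde u}+\tilde u\bar u)&\\
+\,\s(a_1)\s(a_2)\s(a_1-a_2)(1+u\tilde u\bar u\bar{\tilde u})&=0 .
\end{split}
\end{equation}
The lattice parameters $a_1,a_2$ are distinct and non-zero. The function $\s(z)=\theta_1(\pi z|2\tau)/\theta_4(\pi z|2\tau)$, with $\tau=iT$ and $T>0$, equals $\sqrt k\,\mathrm{sn}(2Kz)$ for a modulus $0<k<1$.

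Soliton and elliptic solutions of Q1 were found in \cite{NAH,NA}. They are related to eigenfunctions of the lattice KdV equation in \cite{ZZZ,LSZZ}. For Q4, seed and soliton solutions are given in \cite{AHN,AN}, and algebro-geometric solutions of its continuum limit, the Krichever--Novikov equation, in \cite{Nov}. Xu, Cao and Nijhoff \cite{XCN} constructed solutions of \eqref{Q1} of every finite genus. Their main result gives only $\tilde u-u$ and $\bar u-u$. They asked whether these differences can be summed in closed form, and proposed Q4 as the next target.

We answer their question in Proposition 2.1. Our main results, Propositions 4.1--4.3, go further: they give $u$ itself, for both equations, when the spectrum has infinitely many gaps. We know of no earlier infinite-genus solutions of either equation. The picture of a homogeneous spectrum carrying an infinite-dimensional torus, on which the shift is the character of a Blaschke factor, is due to Sodin and Yuditskii \cite{SY}. It underlies the almost periodic solutions of the KdV, Toda, NLS and mKdV equations in \cite{BDGL,BDLV,FLLZ,LL}. In those works the spectral parameter lies in the plane, whereas for Q4 it lies on an elliptic curve.

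We therefore work with a linear Riemann--Hilbert problem, which can be solved on the sphere and on the torus by one argument. Its jump matrix is that of the finite-gap model problem of \cite{DIZ}; see \cite{MN} for Hill operators with infinitely many gaps. The Pauli symmetries imposed on the torus come from the theory of the Landau--Lifshitz equation \cite{Mik,Rod,DIP}.

Section 2 contains the Lax pairs and the summation in finite genus. In Section 3 we solve the Riemann--Hilbert problems, uniformly in the gap phases. Section 4 introduces the discrete flows and derives the solutions. Section 5 lists what remains open.

\section{Lax pairs and the closed form in finite genus}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. With $a_1=\beta^2$, $\beta b=\tilde u-u$ and $\zeta=\lambda^2$, the spectral problem used in \cite{XCN} for \eqref{Q1} is
\[
\tilde h=\frac1{\sqrt{b^2-\delta^2\beta^2}}\begin{pmatrix}\lambda b&\zeta\delta^2\beta+\beta(b^2-\delta^2\beta^2)\\ \beta&\lambda b\end{pmatrix}h,
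\]
and likewise in the second direction. For $\varphi=(\varphi^+,\varphi^-)^T$, $\varphi^\pm=h^{(1)}\pm\delta\lambda h^{(2)}$, it becomes
\begin{equation}\label{lax1}
\tilde\varphi=\lambda\,\Upsilon^{\sigma_3/2}\Big(I+\frac{R^0}{\zeta}\Big)\varphi,\qquad
R^0=\frac1{2\delta}\binom{\tilde u-u-\delta a_1}{\tilde u-u+\delta a_1}(1,-1),
\end{equation}
where $\Upsilon=(\tilde u-u+\delta a_1)/(\tilde u-u-\delta a_1)$.

The solutions of \cite{XCN} belong to a hyperelliptic curve of genus $g$ over the $\zeta$-sphere. It has a branch point $\mathfrak o$ over $0$, two points $\infty_\pm$, and chosen points $\mathfrak p_j$ over $a_j$. We need two facts about their common eigenvector $h_{m,n}$, taken from Proposition 4.1 and equations (4.10), (4.16) of \cite{XCN}.
\begin{itemize}
\item[(a)] The function $h^{(2)}_{m,n}/\lambda^{m+n}$ is meromorphic on the curve, with divisor $\mathsf D_{m,n}-\mathsf D_{0,0}+m(\mathfrak p_1-\mathfrak o)+n(\mathfrak p_2-\mathfrak o)$. Here $\mathsf D_{m,n}$ is effective of degree $g$.
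\item[(b)] The function $h^{(1)}_{m,n}/(\lambda h^{(2)}_{m,n})$ is meromorphic, its poles are bounded by $\mathsf D_{m,n}+\mathfrak o$, and it equals $\pm\delta$ at $\infty_\pm$.
\end{itemize}
Let $\vec\omega$ be the normalised holomorphic differentials, $\mathcal A$ the Abel map and $\vec K$ the Riemann constant. Let $\omega_j$ be the normalised differential with residues $+1,-1$ at $\mathfrak p_j,\mathfrak o$. With $t=1/\zeta$, denote by $\vec V$ and $\kappa_j$ the values of $\vec\omega/\mathrm dt$ and $\omega_j/\mathrm dt$ at $\infty_+$. Put
\[
\vec\phi_{m,n}=\mathcal A(\mathsf D_{0,0}+\mathfrak o-\infty_+-\infty_-)+\vec K+m\int_{\mathfrak p_1}^{\mathfrak o}\vec\omega+n\int_{\mathfrak p_2}^{\mathfrak o}\vec\omega,
\]
where the paths avoid the canonical cycles.

\stmt{Proposition 2.1.} If $\theta(\vec\phi_{0,0})\theta(\vec\phi_{m,n})\neq0$, the solution of \cite{XCN} is
\begin{equation}\label{closed}
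u_{m,n}=u_{0,0}+\delta(a_1+2\kappa_1)m+\delta(a_2+2\kappa_2)n-2\delta\,\partial_{\vec V}\log\frac{\theta(\vec\phi_{m,n})}{\theta(\vec\phi_{0,0})}.
\end{equation}

\pf Set $\psi_{m,n}=\varphi^+_{m,n}/\lambda^{m+n+1}$. By (b), $\varphi^-/\varphi^+=O(t)$ at $\infty_+$. Hence \eqref{lax1} gives
\[
\tilde\psi/\psi=\Upsilon^{1/2}\Big(1+\frac{\tilde u-u-\delta a_1}{2\delta}\,t+O(t^2)\Big).
\]
Adding the logarithmic derivatives along a lattice path, we find
\begin{equation}\label{sum}
u_{m,n}-u_{0,0}=\delta(ma_1+na_2)+2\delta\,\partial_t\log(\psi_{m,n}/\psi_{0,0})\big|_{t=0}.
\end{equation}
By (b), the divisor of $\varphi^+/(\lambda h^{(2)})$ is $\mathsf D'_{m,n}+\infty_--\mathsf D_{m,n}-\mathfrak o$, with $\mathsf D'_{m,n}$ effective of degree $g$. By (a), the divisor of $\psi_{m,n}/\psi_{0,0}$ is then $\mathsf D'_{m,n}-\mathsf D'_{0,0}+m(\mathfrak p_1-\mathfrak o)+n(\mathfrak p_2-\mathfrak o)$. Abel's theorem gives $\mathcal A(\mathsf D'_{m,n})+\vec K\equiv\vec\phi_{m,n}+\mathcal A(\infty_+)$. The theta functions below do not vanish identically, so Riemann's theorem yields
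\[
\frac{\psi_{m,n}}{\psi_{0,0}}=C_{m,n}\frac{\theta(\vec\phi_{m,n}-\int_{\infty_+}^{\mathfrak p}\vec\omega)}{\theta(\vec\phi_{0,0}-\int_{\infty_+}^{\mathfrak p}\vec\omega)}\exp\int_{\infty_+}^{\mathfrak p}(m\omega_1+n\omega_2).
\]
Substitution in \eqref{sum} proves \eqref{closed}. \eop

As usual \cite{Nij}, the Lax matrix of Q4 is read off from the equation. Replace $a_1,a_2,\bar u,\bar{\tilde u}$ in the left side of \eqref{Q4} by $a,z,v,\tilde v$. The result is $(\tilde v,1)N(z)(v,1)^T$, where
\[
N(z)=\begin{pmatrix}\s(a)\big(1+\s(z)\s(a-z)u\tilde u\big)&-\s(z)\tilde u-\s(a-z)u\\ -\s(z)u-\s(a-z)\tilde u&\s(a)\big(u\tilde u+\s(z)\s(a-z)\big)\end{pmatrix}.
\]
With $\Theta(z)=\theta_4(\pi z|2\tau)$ and $[z]=\theta_1(\pi z|\tau)$, put
\[
M(z)=\frac{\Theta(z)\Theta(a-z)}{[z]}\,i\sigma_2N(z).
\]
We call a solution \emph{non-singular} if, on every edge, $\Upsilon\ne0,\infty$ in the case of Q1, or $\det M\not\equiv0$ in the case of Q4.

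\stmt{Lemma 2.1.} Let $a\in\mathbb R\setminus\mathbb Z$. Let $L(z)$ be a meromorphic matrix whose only poles are simple poles at $\mathbb Z+\tau\mathbb Z$, and let
\begin{equation}\label{mult}
L(z+1)=\sigma_3L(z)\sigma_3,\qquad L(z+\tau)=e^{\pi ia}\sigma_1L(z)\sigma_1 .
\end{equation}
Suppose that the kernel and the image of its residue at $0$ are spanned by $(u,1)^T$ and $(\tilde u,1)^T$. Then $L=cM$ with a constant $c\neq0$, and $\ker L(a)$ is spanned by $(\tilde u,1)^T$.

\pf From $\s(z+1)=-\s(z)$ and $\s(z+\tau)=1/\s(z)$ we get
\[
N(z+1)=\sigma_3N(z)\sigma_3,\qquad N(z+\tau)=\frac{\sigma_1N(z)\sigma_1}{\s(z)\s(a-z)}.
\]
Under the same shifts, the scalar factor in $M$ is multiplied by $-1$ and by $-e^{\pi ia}\s(z)\s(a-z)$. Since $\sigma_2$ anticommutes with $\sigma_1$ and $\sigma_3$, the matrix $M$ obeys \eqref{mult}. Its only poles are the zeros of $[z]$, and
\[
N(0)=\s(a)\binom1{-\tilde u}(1,-u),\qquad N(a)=\s(a)\binom1{-u}(1,-\tilde u).
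\]
So the residues of $L$ and $M$ at $0$ are proportional, and $L-cM$ is entire for some $c\ne0$. By \eqref{mult} it is bounded, hence constant. It vanishes because $e^{\pi ia}\neq\pm1$. The kernel at $a$ is that of $N(a)$. \eop

\section{Construction of the wave functions on homogeneous spectra}

A non-empty closed set $E\subsetneq\mathbb R$ is \emph{homogeneous} \cite{Car} if, for some $\kappa>0$,
\[
|E\cap(x-r,x+r)|\ge\kappa r\qquad(x\in E,\ 0<r\le1).
\]
One example is $[0,1]\setminus\bigcup_{j\ge1}(4^{-j},2\cdot4^{-j})$. There are also homogeneous Cantor sets \cite{SY}. The components of $E^c=\mathbb R\setminus E$ are the \emph{gaps}. A \emph{phase} is a unimodular function $\chi$ on $E^c$ that is constant on each gap. With pointwise convergence, the phases form a compact metrisable torus. Put
\begin{equation}\label{J}
J_\chi=i\sigma_1\ \text{ on }E,\qquad J_\chi=\diag(\chi,\chi^{-1})\ \text{ on }E^c .
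\end{equation}
This matrix is unitary and symmetric, with determinant $1$. In Section 3, and on boundary values in Section 4, a bar means complex conjugation.

We use standard facts about Hardy classes \cite{Gar}. In particular, two functions of class $H^1$ on the two sides of an interval, with equal boundary values almost everywhere, continue each other analytically.

Suppose first that $E$ and $\chi$ are $2$-periodic, and let $0<T\le\infty$. For $T<\infty$ we consider functions holomorphic in the strip $0<\mathrm{Im}\,z<T$, and write $f_+(x)=f(x+i0)$, $f_-(x)=f(x+\tau-i0)$. For $T=\infty$ we consider functions holomorphic off $\mathbb R$, and write $f_\pm(x)=f(x\pm i0)$.

Let $H$ be the Hardy space of such functions with $f(z+2)=-f(z)$. Explicitly,
\[
f_\pm=\sum_{k\in\mathbb Z+1/2}c_k^\pm e^{\pi ikx},\qquad c^\pm\in\ell^2,\qquad c^-_k=e^{-\pi kT}c^+_k .
\]
For $T=\infty$ the last condition is replaced by $c_k^\pm=0$ for $\pm k<0$. Norms and integrals of periodic expressions are taken over one period, and $\|f\|^2=\|f_+\|^2+\|f_-\|^2$. Parseval's formula gives
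\begin{equation}\label{pars}
\int\big(f_+\overline{g_-}-f_-\overline{g_+}\big)\,\mathrm dx=0\qquad(f,g\in H).
\end{equation}
It also shows that an antiperiodic pair $g_\pm\in L^2$ belongs to $H$ if $\int f_+g_+=\int f_-g_-$ for all $f\in H$.

We shall need an averaging kernel. Let $P_y(t)$ be the density of harmonic measure of the strip at $iy$, with its two boundary lines identified. For $T=\infty$ it is the Poisson kernel. It is even and decreasing in $|t|$, and $P_y(t)\ge c\,y/(t^2+y^2)$ for $|t|\le3$, $0<y\le\min(1,T/2)$. For $x\in E^c$ put $d=\mathrm{dist}(x,E)\le1$, $\varrho=d\min(1,T/2)$ and
\[
k_x(t)=\frac1{\pi\varrho^2}\iint_{s^2+y^2<\varrho^2}P_{|y|}(t-x-s)\,\mathrm ds\,\mathrm dy .
\]
This is a probability density on $\mathbb R$. It is a decreasing function of $|t-x|$, and is at least $c'/d$ for $|t-x|\le2d$. By homogeneity, $E$ occupies at least $\kappa d$ of that interval. Therefore
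\begin{equation}\label{kern}
\int_{\mathbb R} k_x\phi\le\mathsf M\phi(x)\quad(\phi\geq0),\qquad\int_Ek_x\ge\eta ,
\end{equation}
where $\mathsf M$ is the Hardy--Littlewood maximal operator and $\eta\in(0,\frac12]$ does not depend on $x$. If $v$ is subharmonic in the disc $|z-x|<\varrho$, then
\begin{equation}\label{sub}
v(s+iy)\le(P_{|y|}*\phi)(s)\ \text{ for }y\ne0\quad\Longrightarrow\quad v(x)\le\int_{\mathbb R} k_x\phi .
\end{equation}
The next estimate is a two-constants argument in the manner of Logvinenko and Sereda \cite{LS}.

\stmt{Lemma 3.1.} There is a constant $C$, independent of $\chi$, such that for all $f\in H$
\[
\|f\|^2\le C\int_E\big(|f_+|^2+|f_-|^2\big)+C\int_{E^c}|f_--\chi f_+|^2 .
\]

\pf Put $r=f_--\chi f_+$ and $\phi_0=|f_+|+|f_-|$. For a gap $I$ let
\[
c_I(z)=\frac1{2\pi i}\int_I\frac{r(t)\,\mathrm dt}{t-z},\qquad c_I^*(t)=\sup_{y\neq0}|c_I(t+iy)| .
\]
Then $\|c_I^*\|_{L^2(\mathbb R)}\le C\|r\|_{L^2(I)}$. Define $F=\chi(I)f+c_I$ for $0<\mathrm{Im}\,z<T$, and $F=f(\cdot+\tau)+c_I$ for $-T<\mathrm{Im}\,z<0$, omitting $\tau$ if $T=\infty$. By Plemelj's formula, $F$ has no jump on $I$, so it is holomorphic there.

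On all boundary lines of the two strips, $|F|\le\phi:=\phi_0+c_I^*$. Hence \eqref{sub} gives $\log|F(x)|\le\int k_x\log\phi$ for $x\in I$. Split $k_x$ into two non-negative parts, the first supported on $E$ and of mass $\eta$. Jensen's inequality for each part, \eqref{kern} and Young's inequality give
\[
|F(x)|\le C\,\mathsf M(\phi1_E)(x)^{\eta}\,\mathsf M\phi(x)^{1-\eta}\le\varepsilon\,\mathsf M\phi(x)+C_\varepsilon\mathsf M(\phi1_E)(x).
\]
On $I$ we have $\phi_0\le2|F|+2c_I^*$. Square, integrate over $I$, and sum over the gaps in a period. Since $\mathsf M$ is bounded on $L^2$, both on the line and on the circle,
\[
\int_{E^c}\phi_0^2\le C\varepsilon^2\|\phi_0\|^2+C'_\varepsilon\Big(\int_E\phi_0^2+\int_{E^c}|r|^2\Big).
\]
For small $\varepsilon$ the first term on the right can be absorbed. \eop

\stmt{Proposition 3.1.} The operator $\mathcal R_\chi F=F_--F_+J_\chi$ is an isomorphism from the rows $F\in H\oplus H$ onto the antiperiodic rows in $L^2$. Its inverse is uniformly bounded and strongly continuous in $\chi$.

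\pf We use an energy identity, as in the vanishing lemma of \cite{Zhou}. Let $F=(f,g)$ and $\mathcal R_\chi F=r=(r_1,r_2)$. By \eqref{J}, the integrand in \eqref{pars} equals
\[
-i\big(|f_+|^2+|g_+|^2\big)1_E+f_+\overline{r_2}-r_1\overline{g_+}.
\]
Thus $\int_E|F_+|^2\le\|r\|\,\|F\|$. Also $|F_-|\le|F_+|+|r|$. Lemma 3.1, applied to $f$ with phase $\chi$ and to $g$ with phase $\chi^{-1}$, gives $\|F\|^2\le C(\|r\|\|F\|+\|r\|^2)$. So $\|F\|\le C'\|r\|$, and $\mathcal R_\chi$ is injective with closed range.

Suppose that a row $G_-$ satisfies $\int(\mathcal R_\chi F)G_-^T=0$ for all $F$. Put $G_+=G_-J_\chi^T$. By the remark after \eqref{pars}, $G\in H\oplus H$. Since $(J_\chi^T)^{-1}=\sigma_2J_\chi\sigma_2$, we have $\mathcal R_\chi(G\sigma_2)=0$, so $G=0$. Hence $\mathcal R_\chi$ is onto. Strong continuity follows from
\[
\mathcal R_\chi^{-1}-\mathcal R_{\chi'}^{-1}=\mathcal R_{\chi'}^{-1}(\mathcal R_{\chi'}-\mathcal R_\chi)\mathcal R_\chi^{-1}
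\]
and dominated convergence. \eop

From now on we work in one of two settings.
\begin{itemize}
\item[(S)] For Q1, $X$ is the $\zeta$-sphere, $E\subset(-\infty,0)$ is compact and homogeneous, $a_1,a_2>0$, and $\delta$ is real. The two unbounded gaps form one gap $I_0$ through $\infty$. The torus $\TE$ consists of the phases with $\chi=1$ on $I_0$.
\item[(T)] For Q4, $X=\mathbb C/(\mathbb Z+\tau\mathbb Z)$, $E$ is $1$-periodic and homogeneous, and $0,a_1,a_2$ lie in one gap $I_0$. The torus $\TE$ consists of the phases with $\chi(x+1)=-\chi(x)$.
\end{itemize}

\stmt{Proposition 3.2.} In setting (S), for each $\chi\in\TE$ there is a unique matrix $Y(\zeta;\chi)$ such that $Y-I$ is in $H^2$ of both half-planes and $Y_-=Y_+J_\chi$. It is holomorphic on $I_0$, including $\infty$. Moreover $\det Y=1$, $Y(\bar\zeta)=\overline{Y(\zeta)}$, and no entry of $Y(0)$ vanishes. The function
\[
V(\chi)=\lim_{\zeta\to\infty}\zeta\,\big(Y_{11}(\zeta;\chi)-1\big)
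\]
is real and continuous on $\TE$.

\pf The substitution $\zeta=\tan(\pi z/2)$, $f\mapsto f/\cos(\pi z/2)$ identifies the Hardy spaces of the two half-planes with $H$ for $T=\infty$. It carries $E$ to a $2$-periodic homogeneous set. So the equation $\mathcal R_\chi(Y-I)=J_\chi-I$ has a unique solution, which depends continuously on $\chi$. The matrix $Y-I$ is the Cauchy integral of $Y_+(I-J_\chi)$, which vanishes on $I_0$. This gives holomorphy on $I_0$ and the continuity of $V$. The determinant has no jump, so it equals $1$. Since $\overline{J_\chi}^{\,-1}=J_\chi$, uniqueness gives the reality.

Let $(f,g)$ be a row of $Y$. The product $fg$ is holomorphic off $E$ and vanishes at $\infty$. On $E$ we have $g_+=\overline{g_-}=-i\overline{f_+}$, so that $(fg)_\pm=\mp i|f_+|^2$. Therefore $f(0)g(0)=\pi^{-1}\int_E|f_+(t)|^2|t|^{-1}\mathrm dt$. This is positive, since otherwise the row would vanish on $E$ and hence identically. \eop

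\stmt{Proposition 3.3.} In setting (T), for each $\chi\in\TE$ there is a matrix $Z(z;\chi)$ of class $H^2$ in the strip, unique up to sign, such that
\begin{equation}\label{Z}
Z(z+1)=\sigma_3Z(z)\sigma_3,\qquad Z_-=-i\sigma_1Z_+J_\chi,\qquad\det Z=1 .
\end{equation}
It continues holomorphically across the gaps, and $\overline{Z(\bar z+\tau)}=\pm Z(z)$. For $x\in E^c$, the ratios
\[
w_k(x;\chi)=Z_{1k}(x;\chi)/Z_{2k}(x;\chi),\qquad k=1,2,
\]
have modulus one and are continuous in $\chi$.

\pf Write $J=J_\chi$ and note that $J(x+1)=-\sigma_3J(x)\sigma_3$. Call a $2$-periodic row $y$ of class $H^2$ a \emph{solution with multiplier} $t\in\mathbb C^*$ if $y_-=ty_+J$. Then $y^\sharp(z)=y(z+1)\sigma_3$ is a solution with multiplier $-t$. With $\vartheta(z)=\theta_1(\pi z/2\,|\,\tau/2)$, the function
\[
e(z;p,p')=e^{\pi iz/2}\,\vartheta(z-p)/\vartheta(z-p')
\]
changes sign under $z\mapsto z+2$. Under $z\mapsto z+\tau$ it is multiplied by $e^{\pi i(\tau/2+p-p')}$.

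\emph{Step 1: a solution with some multiplier.} Let $p=\tau/4$. By Proposition 3.1 there is a unique matrix
\[
\Phi_\chi(z)=\frac{I}{\sin\frac\pi2(z-p)}+F(z),\qquad\Phi_{\chi,-}=\Phi_{\chi,+}J,
\]
with the entries of $F$ in $H$. It depends continuously on $\chi$. Its determinant is elliptic with periods $2,\tau$ and has one double pole, at $p$. The two zeros add up to $2p=\tau/2$ modulo periods, so one of them, $p'$, can be taken in the open strip. If $\ell\neq0$ is a row with $\ell\,\Phi_\chi(p')=0$, then $y=\ell\,\Phi_\chi\,e(\cdot;p,p')$ is a non-zero solution with some multiplier $t$.

\emph{Step 2: the rows $y,y^\sharp$ are independent.} Suppose that $y^\sharp=vy$. For a suitable row $\Phi_j$ of $\Phi_\chi$, we have $v=\det(y^\sharp;\Phi_j)/\det(y;\Phi_j)$. Both determinants continue meromorphically to $\mathbb C$. So $v\not\equiv0$ is meromorphic, with $v(z+2)=v(z)$ and $v(z+\tau)=-v(z)$. It must therefore have a pole $p_0$. Since $y=y^\sharp/v$, the row $y/e(\cdot;p_0,p_1)$ lies in $H\oplus H$ for every $p_1$, even if $p_0$ is real. For a suitable $p_1$ it lies in the kernel of $\mathcal R_\chi$. This contradicts Proposition 3.1.

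\emph{Step 3: existence.} For $y=(f,g)$, the function
\[
W=\det(y;y^\sharp)=-f(z)g(z+1)-g(z)f(z+1)
\]
is $1$-periodic and satisfies $W_-=-t^2W_+$. It is therefore entire, and its Fourier series shows that $W=ce^{2\pi ikz}$ with $k\in\mathbb Z$ and $-t^2=e^{2\pi ik\tau}$. Here $c\ne0$ by Step 2. Replacing $y$ by $e^{-\pi ikz}y$ makes $W$ constant and $t=\pm i$. Exchanging $y$ and $y^\sharp$ if necessary, we have $t=-i$. The matrix with rows $y+y^\sharp$ and $y-y^\sharp$ then satisfies the first two conditions of \eqref{Z}. Its determinant is a non-zero constant, which we scale to $1$.

\emph{Step 4: uniqueness and reality.} If $Z'$ satisfies the first two conditions of \eqref{Z}, then $Z'Z^{-1}$ is entire and bounded. It is thus a constant commuting with $\sigma_1$ and $\sigma_3$, that is, a scalar. The matrix $\overline{Z(\bar z+\tau)}$ also solves \eqref{Z}, so $Z_-=\pm\overline{Z_+}$. On a gap $J$ is constant, so $i\sigma_1Z(z+\tau)J^{-1}$ continues $Z$ downwards. There $J$ is also diagonal and unitary, so \eqref{Z} gives $|Z_{1k}|=|Z_{2k}|$. These moduli are non-zero because $\det Z=1$.

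\emph{Step 5: continuity.} Now fix $p'=p+(1+\tau)/2$, for which $e(\cdot;p,p')$ has multiplier $-i$. By Proposition 3.1, the solutions with multiplier $-i$ are exactly
\begin{equation}\label{expl}
y=\ell\,\Phi_\chi\,e(\cdot;p,p'),\qquad\ell\,\Phi_\chi(p')=0 .
\end{equation}
By Steps 3 and 4 they form a line. So the continuous matrix $\Phi_\chi(p')$ has rank one for every $\chi$, and $\ell$ can locally be chosen continuous in $\chi$. Thus $Z$ is continuous in $\chi$ up to a scalar factor. Cauchy's formula on a small circle about $x$ gives the continuity of $w_k(x;\chi)$. \eop

\section{Evolution of the solutions to the Q1 and Q4 equations}

We define the discrete flows in both settings at once. Put $a_0=0$, and let $G_j$ be the Green function of $X\setminus E$ with pole at $a_j$, for $j=0,1,2$. By homogeneity and Wiener's criterion, $G_j$ vanishes continuously on $E$. It is symmetric under complex conjugation.

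Define $\log B_j=-G_j-iG_j^*$ in the two half-planes or in the strip. In (S), normalise the conjugate function by $G_j^*(\infty)=0$. In (T) it is constant on $\mathrm{Im}\,z=T/2$, by the symmetry. We take this constant to be zero, which also makes $\log B_j$ periodic with period $1$. In both cases
\begin{equation}\label{B}
(\log B_j)_-=\overline{(\log B_j)_+},\qquad|B_{j,\pm}|=1\ \text{ a.e.\ on }E .
\end{equation}
The function $B_j$ continues across the gaps and has a simple zero at $a_j$. By the symmetry, $\mu_j=B_{j,+}/|B_{j,+}|$ is constant on each gap, apart from a change of sign at $a_j$. On $I_0$, and on its translates in (T), we use the value to the right of $a_j$. Then $\mu_j$ is a phase, and multiplication by it preserves $\TE$. The increment of $\arg\mu_j$ between two gaps is $\pm\pi$ times the harmonic measure, at $a_j$, of the part of $E$ between them.

For $j=1,2$ put
\[
\rho_j=1-a_j/\zeta,\quad\nu_j=1\ \text{ in (S)};\qquad\rho_j=[z-a_j]/[z],\quad\nu_j=e^{\pi ia_j}\ \text{ in (T)}.
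\]
Take the branch of $\rho_j^{1/2}$ that deforms to $1$ as $a_j\to0$. It is $1$-periodic in (T). It satisfies $(\rho_j^{1/2})_-=\nu_j(\rho_j^{1/2})_+$ outside the segment between $0$ and $a_j$, taken modulo $1$ in (T).

Let $\Delta=\Delta_{m+n}$ be $0$ or $1$ according as $m+n$ is even or odd. For $\chi\in\TE$ define
\begin{equation}\label{flow}
\chi_{m,n}=\chi\,\mu_1^m\mu_2^n\mu_0^{-\Delta},\qquad
\mathcal D_{m,n}=\rho_1^{m/2}\rho_2^{n/2}\big(B_1^mB_2^nB_0^{-\Delta}\big)^{\sigma_3/2}.
\end{equation}
We write $J,Y,Z,w_k$ for the objects with phase $\chi_{m,n}$. Statements about the first lattice direction have obvious counterparts for the second.

\stmt{Lemma 4.1.} The diagonal matrix $D=\tilde{\mathcal D}\mathcal D^{-1}$ is bounded near $E$ and continues meromorphically across $I_0$. Its only zero there is a simple zero of the first entry at $a_1$. Its only pole is a simple pole at $0$ of entry number $1+\Delta$. Moreover,
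\begin{equation}\label{dress}
\det D=\rho_1,\qquad\tilde JD_-=\nu_1D_+J .
\end{equation}

\pf We have $D=\rho_1^{1/2}B^{\sigma_3/2}$, where $B=B_1/B_0$ if $\Delta=0$ and $B=B_1B_0$ if $\Delta=1$. The squares of its entries are $\rho_1B$ and $\rho_1/B$. Their zeros and poles are double, and lie at the stated points.

On $E$, \eqref{B} gives $B_-^{1/2}=B_+^{-1/2}$, so $\sigma_1B_-^{\sigma_3/2}=B_+^{\sigma_3/2}\sigma_1$. On the gaps it gives $B_+^{1/2}/B_-^{1/2}=\tilde\chi/\chi$, where on $I_0$ we evaluate to the right of $0$ and $a_1$. This proves \eqref{dress} at these points, and analytic continuation extends it to all of $I_0$. \eop

Consequently, the jumps cancel in the matrices
\begin{equation}\label{L}
L=\tilde YDY^{-1}\ \text{ in (S)},\qquad L=\tilde ZDZ^{-1}\ \text{ in (T)}.
\end{equation}
They are of class $H^1$ near $E$. So $L$ is rational in (S), and in (T) it is meromorphic and satisfies \eqref{mult} with $a=a_1$. Its only pole on $X$ is a simple one at $0$. By Lemma 4.1, the kernel of the residue is spanned by column number $2-\Delta$ of $Y(0)$ or $Z(0)$. The image is spanned by column number $1+\Delta=2-\tilde\Delta$ of $\tilde Y(0)$ or $\tilde Z(0)$.

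In (S), define real numbers $\gamma_j$ by $\log B_j=-G_j(\infty)-\gamma_j/\zeta+O(\zeta^{-2})$.

\stmt{Proposition 4.1.} In setting (S), for every $\chi\in\TE$ the function
\begin{equation}\label{u1}
u_{m,n}=\delta\big(2V(\chi_{m,n})-m\gamma_1-n\gamma_2+\Delta_{m+n}\gamma_0\big)
\end{equation}
is a real non-singular solution of the Q1 equation \eqref{Q1} on all of $\mathbb Z^2$. The function $u_{m,n}+\delta(m\gamma_1+n\gamma_2)$ is almost periodic on $\mathbb Z^2$.

\pf Expand $\Psi=\mathcal D(\infty)^{-1}Y\mathcal D=I+S/\zeta+O(\zeta^{-2})$ at infinity. Since $\det Y=1$, formula \eqref{u1} says that $u=\delta(S_{11}-S_{22})$. By \eqref{L},
\[
\tilde\Psi\Psi^{-1}=I+R/\zeta,\quad R=\tilde S-S;\qquad\bar\Psi\Psi^{-1}=I+R'/\zeta,\quad R'=\bar S-S .
\]
The determinants are $\rho_1$ and $\rho_2$, so $\mathrm{tr}\,R=-a_1$ and $\mathrm{tr}\,R'=-a_2$. Hence
\begin{equation}\label{diagR}
2\delta R_{11}=\tilde u-u-\delta a_1,\qquad2\delta R_{22}=-(\tilde u-u+\delta a_1),
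\end{equation}
and similarly for $R'$.

Let $\mathbf e=(e_1,e_2)^T$ be column number $2-\Delta$ of $\mathcal D(\infty)^{-1}Y(0)$, and put $\mathbf e^\perp=(e_2,-e_1)$. By the description of the residue, $R$ and $R'$ are non-zero multiples of $\tilde{\mathbf e}\,\mathbf e^\perp$ and $\bar{\mathbf e}\,\mathbf e^\perp$. The matrix $R''=R-R'=\bar R-\tilde R'$ annihilates $\mathbf e$ and has its image in $\mathbb C\bar{\tilde{\mathbf e}}$. So it is a multiple of $\bar{\tilde{\mathbf e}}\,\mathbf e^\perp$. These three factorisations give
\[
R_{11}\tilde R'_{11}R''_{22}+R_{22}\tilde R'_{22}R''_{11}=0 .
\]
With $x=\tilde u-u$, $y=\bar{\tilde u}-\tilde u$ and $w=\tilde u-\bar u$, this reads
\[
(x-\delta a_1)(y-\delta a_2)\big(w+\delta(a_1-a_2)\big)=(x+\delta a_1)(y+\delta a_2)\big(w-\delta(a_1-a_2)\big).
\]
The difference of the two sides is $2\delta$ times
\[
(a_1-a_2)xy-(a_1y+a_2x)w+\delta^2a_1a_2(a_1-a_2),
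\]
which is the left side of \eqref{Q1}.

By Proposition 3.2, $e_1e_2\neq0$ at every site. So $R_{11}R_{22}\ne0$, and the solution is non-singular by \eqref{diagR}. Finally, $u+\delta(m\gamma_1+n\gamma_2)$ is a continuous function of $(\chi\mu_1^m\mu_2^n,(-1)^{m+n})$, which is an orbit of translations of a compact torus times $\{\pm1\}$. It is therefore almost periodic. \eop

The proof also gives $\Upsilon=-R_{22}/R_{11}=e_1\tilde e_2/(\tilde e_1e_2)$. This has the form of Atkinson's B\"acklund transformation between the cases $\delta=0$ and $\delta\ne0$ of Q1 \cite{Atk}. Put $\Lambda=\diag(Y_{1k}(0),Y_{2k}(0))$ with $k=2-\Delta$. Then \eqref{diagR} shows that
\begin{equation}\label{gauge}
\tilde\Lambda^{-1}L\Lambda=\mathrm{const}\cdot\Upsilon^{\sigma_3/2}(I+R^0/\zeta).
\end{equation}
Thus $L$ is gauge equivalent to the Lax matrix \eqref{lax1}.

\stmt{Proposition 4.2.} In setting (T), for every $\chi\in\TE$ the function
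\begin{equation}\label{u4}
u_{m,n}=\begin{cases}w_2(0;\chi\mu_1^m\mu_2^n),&m+n\text{ even},\\ w_1(0;\chi\mu_1^m\mu_2^n\mu_0^{-1}),&m+n\text{ odd},\end{cases}
\end{equation}
is a non-singular solution of the Q4 equation \eqref{Q4} on all of $\mathbb Z^2$. It satisfies $|u_{m,n}|=1$ and is almost periodic on $\mathbb Z^2$.

\pf By \eqref{u4}, the residue of $L$ at $0$ has kernel spanned by $(u,1)^T$ and image spanned by $(\tilde u,1)^T$. Lemma 2.1 gives $L=cM$ with $a=a_1$. Since $\det L=\rho_1$, the edge is non-singular. The same holds in the second direction.

The first entry of $D$ vanishes at $a_1$, so the first column of $Z(a_1)$ lies in $\ker L(a_1)$. By Lemma 2.1, and by the same argument in the second direction, at every site
\begin{equation}\label{weyl}
w_1(a_1)=\tilde u,\qquad w_1(a_2)=\bar u .
\end{equation}
The first column of $LZ=\tilde ZD$ shows that $i\sigma_2N(z)(w_1,1)^T$ is proportional to $(\tilde w_1,1)^T$. Equivalently,
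\[
(\tilde w_1(z),1)\,N(z)\,(w_1(z),1)^T=0 .
\]
Put $z=a_2$ and use \eqref{weyl} at the sites $(m,n)$ and $(m+1,n)$. The result is \eqref{Q4}. Unimodularity and almost periodicity follow from Proposition 3.3, as in the previous proof. \eop

It remains to show that different data give different solutions, and that the solutions lie outside the finite-genus class. Let $L_m$ be the matrix \eqref{L} at the site $(m,0)$. We call a solution \emph{algebro-geometric} if there are traceless meromorphic matrices $\mathcal L_m\not\equiv0$, with pole orders bounded uniformly in $m$, such that
\begin{equation}\label{comm}
\mathcal L_{m+1}L_m=L_m\mathcal L_m\qquad(m\in\mathbb Z).
\end{equation}
In (S) they are to be rational in $\zeta$. In (T) they are to satisfy \eqref{mult} with $a=0$. This is the relation on which \cite{XCN} is based: its Lax matrix, written in the basis $\varphi^\pm$ and multiplied by $\lambda$, is rational in $\zeta$ with fixed poles.

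\stmt{Proposition 4.3.} Fix the parameters of the equation, and let $u$ be given by \eqref{u1} or \eqref{u4}.
\begin{itemize}
\item[(i)] The row $(u_{m,0})_{m\in\mathbb Z}$ determines $E$ and $\chi$.
\item[(ii)] If $E$ has infinitely many gaps on $X$, then $u$ is not algebro-geometric.
\end{itemize}

\pf Let $W_m$ stand for $Y$ or $Z$ at the site $(m,0)$. It is holomorphic and invertible at $a_1$. For even $m$ we have $\mathcal D_{m,0}=\rho_1^{m/2}B_1^{m\sigma_3/2}$.

(i) Let $(E',\chi')$ give the same row, and mark its objects by primes. There are constant real invertible diagonal matrices $\Lambda_m$ with $L_m'=\Lambda_{m+1}L_m\Lambda_m^{-1}$. In (S) this follows from \eqref{gauge}. In (T), both $L_m$ and $L'_m$ are multiples of $M$ with determinant $\rho_1$, so we may take $\Lambda_m=\pm I$.

The matrices $C_m=W_m'^{-1}\Lambda_mW_m$ satisfy $C_m=\mathcal D'_{m,0}C_0\mathcal D_{m,0}^{-1}$. For even $m$, the off-diagonal entries of $C_0$ are thus multiplied by $(B_1B_1')^{\pm m/2}$. Every $C_m$ is holomorphic at $a_1$, so these entries vanish identically. Hence $C_0=\diag(h,c/h)$, where $c=\det\Lambda_0$ and $h^{\pm1}\in H^1$.

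The jump conditions give $J'C_{0,-}=C_{0,+}J$. So $J$ and $J'$ are diagonal on the same set, up to measure zero, and $E=E'$ by homogeneity. They also give $h_+h_-=c$ on $E$ and $\chi'h_-=\chi h_+$ on the gaps. By reality $|h_-|=|h_+|$, so the function
\[
\phi=\big|\log\big(|h_+|/|c|^{1/2}\big)\big|
\]
vanishes on $E$. In (S) we now pass to the periodic variable $z$.

Since $h^{\pm1}\in H^1$, the function $\phi$ lies in every $L^r$ with $r<\infty$, and $\log|h|$ is the Poisson integral of its boundary values. Also, $\log|h|$ continues harmonically across the gaps. So \eqref{sub} gives $\phi(x)\le\int_{E^c}k_x\phi$ on $E^c$. By H\"older's inequality and \eqref{kern},
\[
\phi^r\le(1-\eta)^{r-1}\mathsf M(\phi^r)\qquad(r>1).
\]
Taking $L^2$ norms with $r$ large gives $\phi=0$. Hence $h$ is constant; in (S) its two constant values agree across $I_0$. Therefore $\chi'=\chi$.

(ii) Given \eqref{comm}, put $C_m=W_m^{-1}\mathcal L_mW_m=\mathcal D_{m,0}C_0\mathcal D_{m,0}^{-1}$. For even $m$, the off-diagonal entries of $C_0$ are multiplied by $B_1^{\pm m}$. The pole order at $a_1$ is bounded, so they vanish identically. Thus $C_0=h\sigma_3$, and $h^2=-\det\mathcal L_0\not\equiv0$ is meromorphic on $X$. From $JC_{0,-}=C_{0,+}J$ we get $h_-=-h_+$ almost everywhere on $E$, and $h_-=h_+$ on the gaps.

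The zeros and poles of $h^2$ cut the real circle of $X$ into finitely many arcs. On each of them $h_-/h_+$ is constant. If it is $-1$, the arc lies in $E$. If it is $+1$, the arc meets $E$ in a null set, and by homogeneity it misses $E$. So there are only finitely many gaps. \eop

\section{Conclusion}

Formula \eqref{closed} settles the summation problem of \cite{XCN}. Formulas \eqref{u1} and \eqref{u4} give the potential itself for Q1 and Q4 on homogeneous spectra with any number of gaps. In each case $u$ is read off from a fixed continuous function along a linear flow on the torus $\TE$. In particular, the sums of the Q1 differences stay at bounded distance from a linear function, with no arithmetic condition on the possibly infinite set of frequencies.

In infinite genus, the functions $V$ and $w_k$ are defined through the linear operator $\mathcal R_\chi^{-1}$, as in \eqref{expl}. We do not claim a theta series for them. The construction uses real parameters lying in one gap with the origin, and for Q4 a modulus $0<k<1$.

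Three questions are left open. The first is to characterise the initial rows $(u_{m,0})$ that occur; by analogy with \cite{SY}, one expects them to be the reflectionless ones. The second is how far homogeneity can be weakened on the elliptic curve. The third is to carry out the same construction for Q2 and Q3.

\end{document}
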